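\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ern}{\mathbb{R}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\texttt{data}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}

\title[Gradient estimates for mixed problems]{A short proof of the gradient
estimates for mixed local and nonlocal problems with measurable nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Byun, Kumar and Lee proved interior and global Calder\'on--Zygmund estimates for
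equations modelled on $-\Delta_pu+(-\Delta_q)^su=-\divo(|F|^{p-2}F)$ with $p>sq$.
They allow a local nonlinearity that is only measurable in one variable, a
measurable kernel and a Reifenberg flat domain. We give a short proof of these
estimates. By the inequalities of H\"older and Sobolev, the nonlocal term is the
divergence of a vector field that is more integrable than $|Du|^{p-1}$. The result
therefore follows from finitely many applications of an estimate for local
equations, which we also prove. No self-improving property of the mixed equation is
needed, and the required smallness depends neither on the solution nor on the
nonlocal operator.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the integrability of the gradient for equations modelled on
\begin{equation*}
-\divo(|Du|^{p-2}Du)+(-\Delta_q)^su=-\divo(|F|^{p-2}F)\quad\text{in }\Omega.
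\end{equation*}
Here $\Omega\subset\ern$, $n\ge2$, is bounded and open, $(-\Delta_q)^s$ is the
fractional $q$-Laplacian, and throughout
\begin{equation}\label{eq:spq}
0<s<1<p,q<\infty,\qquad p>sq.
\end{equation}
Byun, Kumar and Lee \cite{BKL} showed that $F\in L^\gamma$ implies $Du\in L^\gamma$
for $\gamma>p$, up to the boundary and under very weak assumptions on the
coefficients and the domain. We give a simpler proof of their theorems, in a
slightly stronger form.

\subsection{State of the Art}
For local equations, $W^{1,\gamma}$ estimates can be derived from comparison with a
reference problem. This is the method of Caffarelli and Peral \cite{CP}, which Byun
and Wang \cite{BW0} brought to Reifenberg flat domains. Coefficients that are only
measurable in one variable were treated in \cite{BW1,DK} for linear equations, in
\cite{BK} for linear growth, and by Kim \cite{Kim} for $p$-growth; see also
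\cite{BL}. Nguyen and Tran \cite{NT} obtained global estimates for obstacle problems
with such nonlinearities.

For linear mixed operators, it is classical to move the nonlocal term to the
right-hand side and apply the $W^{2,\gamma}$ theory of the local part; see
\cite{GM,SVWZ}. For nonlinear ones, De Filippis and Mingione \cite{DM} used
\eqref{eq:spq} to show that the local part dominates at small scales, and obtained
H\"older continuity of the gradient. Their approach was continued in \cite{AC} at the
boundary and in \cite{AB} for systems, where the nonlocal term need not be coercive.
These works compare the solution with solutions of local equations on small balls and
control a nonlocal tail at every scale.

The proof in \cite{BKL}, the only one known to us of the theorems below, is of the
same kind. It first establishes Caccioppoli and reverse H\"older inequalities and a
self-improving property for the mixed equation. It then runs a second exit-time
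argument, in which the tail is again decomposed along every exit-time cylinder. A
parabolic self-improving property has recently been proved in \cite{Nak}, also with
the nonlocal term inside the covering argument.

\subsection{Overview of Analytic Tools}
We adapt the idea of the linear theory to the scale of negative Sobolev spaces.
Lemma~\ref{lem:nonlocal} shows that, locally,
\begin{equation*}
Du\in L^t\quad\Longrightarrow\quad
\mathcal Lu=-\divo G_0\quad\text{with}\quad |G_0|^{\frac1{p-1}}\in L^b,
\end{equation*}
where $\mathcal L$ is the nonlocal operator, $t\ge p$, and $1/t-1/b$ is a fixed
positive number. Thus $u$ solves a local equation with a datum in $L^b$, and the
local theory gives $Du\in L^b$. Starting from $t=p$, we reach $\gamma$ in finitely
many steps. The nonlocal term is never seen at small scales, so the self-improving
property of the mixed equation and the tail decompositions are not needed.

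The local estimate, Proposition~\ref{prop:local}, is of a known type
\cite{Kim,NT}. We prove it in full, so that no boundary estimate is imported. Its
level-set argument is that of \cite{CP}, with exit-time radii as in \cite{AM} and a
reference estimate of finite exponent as in \cite{Shen}. At the boundary, \cite{BKL}
uses a compactness argument and an equation for the zero extension of the reference
solution. We instead replace the comparison function by its odd part
$h(x_1,x')-h(-x_1,x')$, which vanishes on a hyperplane and is close to $h$ on one
side of it. A cut-off serves a similar purpose for linear systems in \cite{DK2}.

Apart from textbook results, we use only Theorem~\ref{thm:kim}, Kim's interior
estimate for the homogeneous local equation $\divo a(x_1,Dv)=0$. The proof in
\cite{BKL} relies on the same estimate.

\subsection{Assumptions and Main Results}
We write $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$,
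$Q_r(y)=(y_1-r,y_1+r)\times B'_r(y')$ and $\Omega_r(y)=\Omega\cap Q_r(y)$. Fix
$\Lambda\ge1$. A Carath\'eodory vector field $a(x,\xi)$ is called \emph{admissible}
if it is $C^1$ in $\xi\ne0$ and
\begin{equation}\label{eq:A}
|a(x,\xi)|+|\partial_\xi a(x,\xi)||\xi|\le\Lambda|\xi|^{p-1},\qquad
\langle\partial_\xi a(x,\xi)\zeta,\zeta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\zeta|^2
\end{equation}
for a.e.\ $x$, all $\xi\neq0$ and all $\zeta$. The equation we study is
\begin{equation}\label{eq:main}
-\divo A(x,Du)+\mathcal Lu=-\divo(|F|^{p-2}F)\quad\text{in }\Omega.
\end{equation}
Here $A$ is admissible on $\ern\times\ern$ (as in \cite{BKL}, it will be averaged
over cylinders that leave $\Omega$), and
\begin{equation*}
\langle\mathcal Lu,\vp\rangle=\int_{\ern}\int_{\ern}
|u(x)-u(y)|^{q-2}(u(x)-u(y))(\vp(x)-\vp(y))K(x,y)\,dx\,dy
\end{equation*}
with a measurable kernel satisfying
\begin{equation}\label{eq:K}
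|K(x,y)|\le\Lambda|x-y|^{-n-sq}.
\end{equation}
Conditions \eqref{eq:spq}, \eqref{eq:A} and \eqref{eq:K} are always in force. We set
$\data=\{n,s,p,q,\Lambda\}$ and
\[
m=\min\{p,q\},\quad\text{so that}\quad m>sq.
\]
If $q\le p$, let $\mathbb X(U)=W^{1,p}(U)$ and $\mathcal M(v;U)=1$. If $q>p$, let
$\mathbb X(U)=W^{1,p}(U)\cap L^\infty(U)$ and $\mathcal M(v;U)=\|v\|_{L^\infty(U)}$.
The space $L^{q-1}_{sq}(\ern)$ consists of the measurable $v$ for which
$|v(y)|^{q-1}(1+|y|)^{-n-sq}$ is integrable. With $(u)_R$ the mean of $u$ over
$Q_R(x_0)$, the tail is
\begin{equation*}
T(x_0,R)=R\int_{\ern\setminus Q_R(x_0)}
\frac{|u(y)-(u)_R|^{q-1}}{|y-x_0|^{n+sq}}\,dy.
\end{equation*}

\subsubsection{\textbf{Interior case}}
A \emph{local weak solution} of \eqref{eq:main} is a function
$u\in\mathbb X_{\loc}(\Omega)\cap L^{q-1}_{sq}(\ern)$ such that
\begin{equation*}
\int_\Omega A(x,Du)\cdot D\vp\,dx+\langle\mathcal Lu,\vp\rangle
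=\int_\Omega|F|^{p-2}F\cdot D\vp\,dx\qquad\text{for all }\vp\in C_c^\infty(\Omega).
\end{equation*}
For a cylinder $Q=Q_r(y)$, put
\begin{equation*}
\bar A_Q(x_1,\xi)=\fint_{B'_r(y')}A(x_1,x',\xi)\,dx',\qquad
\kappa(A,Q)(x)=\sup_{\xi\ne0}\frac{|A(x,\xi)-\bar A_Q(x_1,\xi)|}{|\xi|^{p-1}}.
\end{equation*}

\begin{definition}\label{def:int}
The field $A$ is \emph{$(\delta,r_*)$-vanishing of codimension 1} if
$\fint_Q\kappa(A,Q)\,dx\le\delta$ for each $Q=Q_r(y)$ with $y\in\Omega$ and
$0<r\le r_*$.
\end{definition}

\begin{theorem}\label{thm:int}
For each $\gamma>p$ there is $\delta=\delta(n,p,\Lambda,\gamma)>0$ with the following
property. Let $A$ be $(\delta,r_*)$-vanishing of codimension 1 for some
$r_*\in(0,1]$, and let $u$ be a local weak solution of \eqref{eq:main} with
$|F|\in L^\gamma_{\loc}(\Omega)$. Then $|Du|\in L^\gamma_{\loc}(\Omega)$. If
$Q_R(x_0)\subset\widetilde\Omega\Subset\Omega$ and $R\le r_*$, then
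\begin{align*}
\Big(\fint_{Q_{R/2}(x_0)}|Du|^\gamma dx\Big)^{\frac1\gamma}
\le c\Big(\fint_{Q_R(x_0)}|Du|^pdx\Big)^{\frac1p}
+c\Big(\fint_{Q_R(x_0)}(|F|^\gamma+1)\,dx\Big)^{\frac1\gamma}
+c\,T(x_0,R)^{\frac1{p-1}},
\end{align*}
where $c=c(\data,\mathcal M(u;\widetilde\Omega),\gamma)$.
\end{theorem}

\subsubsection{\textbf{Boundary case}}
Let $\Omega\Subset\Omega'$ with $\Omega'$ bounded and open, and let
$g\in\mathbb X(\Omega')\cap L^{q-1}_{sq}(\ern)$. A \emph{weak solution with exterior
datum $g$} is a local weak solution $u\in\mathbb X(\Omega)$ such that
$u-g\in W^{1,p}_0(\Omega)$ and $u=g$ a.e.\ in $\ern\setminus\Omega$. Note that then
$u\in\mathbb X(\Omega')$.

\begin{definition}\label{def:bdry}
The pair $(A,\Omega)$ is \emph{$(\delta,r_*)$-vanishing of codimension 1} if the
following holds for all $y\in\Omega$ and $0<r\le r_*$.
\begin{itemize}
\item If $\dist(y,\partial\Omega)>\sqrt2r$, then
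$\fint_{Q_r(0)}\kappa(A,Q_r(0))\,dx\le\delta$ in some orthonormal coordinates with
origin $y$.
\item If $\dist(y,\partial\Omega)\le\sqrt2r$, the same inequality holds in some
orthonormal coordinates whose origin is a point of $\partial\Omega$ nearest to $y$,
and in these coordinates
\[
Q_r(0)\cap\{x_1>\delta r\}\subset\Omega\cap Q_r(0)\subset\{x_1>-\delta r\}.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:bdry}
For each $\gamma>p$ there is $\delta=\delta(n,p,\Lambda,\gamma)>0$ with the following
property. Let $(A,\Omega)$ be $(\delta,r_*)$-vanishing of codimension 1 for some
$r_*\in(0,1]$, and let $u$ be a weak solution of \eqref{eq:main} with exterior datum
$g$, where $|F|\in L^\gamma(\Omega)$ and $|Dg|\in L^\gamma(\Omega')$. Then
$|Du|\in L^\gamma(\Omega)$. If $x_0\in\overline\Omega$, $Q_R(x_0)\subset\Omega'$ and
$R\le r_*$, then
\begin{align*}
\Big(\fint_{\Omega_{R/2}(x_0)}|Du|^\gamma dx\Big)^{\frac1\gamma}
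&\le c\Big(\fint_{\Omega_R(x_0)}|Du|^pdx\Big)^{\frac1p}
+c\Big(\fint_{\Omega_R(x_0)}(|F|^\gamma+1)\,dx\Big)^{\frac1\gamma}\\
&\quad+c\Big(\fint_{Q_R(x_0)}|Dg|^\gamma dx\Big)^{\frac1\gamma}
+c\,T(x_0,R)^{\frac1{p-1}},
\end{align*}
where $c=c(\data,\mathcal M(u;\Omega),\mathcal M(g;\Omega'),\gamma)$.
\end{theorem}

\begin{remark}
These results contain \cite[Theorems 1.3 and 1.6]{BKL}, the first after replacing $R$
by $2R$. The tail term there is $(R^{-\varrho}T)^{1/(m-1)}$ with $0<\varrho<m-sq$,
and $T^{1/(p-1)}\le1+(R^{-\varrho}T)^{1/(m-1)}$ because $R\le1$ and $m\le p$. In
\cite{BKL}, both $\delta$ and $r_*$ depend on $s$, $q$ and $\mathcal M$, and $K$ is
also bounded from below. Here $\delta$ is independent of these quantities, $r_*\le1$
is arbitrary, and $K$ may change sign.
\end{remark}

Section 2 collects preliminaries. Section 3 treats the nonlocal term, and Section 4
the local equation. The two theorems are proved together in Section 5.

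\section{Preliminaries}

Balls and cylinders without a named centre are centred at the origin. We write $kB$
for the ball concentric with $B$ and $k$ times as large, $B^\pm=B\cap\{\pm x_1>0\}$,
and $p'=p/(p-1)$. The constant $c$ may change from line to line. Admissibility is
preserved by averaging in $x'$, by orthogonal changes of coordinates, and by the
substitution $a(x,\xi)\mapsto\lambda^{1-p}a(y+rx,\lambda\xi)$.

We quote two results. The first is the case of \cite[Theorem 2.1]{Kim} in which the
field does not depend on $x'$; see also \cite[Theorem 3.1]{BL}.

\begin{theorem}[Kim]\label{thm:kim}
Let $a=a(x_1,\xi)$ be admissible, and let $v\in W^{1,p}(B_{1/2})$ be a weak solution
of $\divo a(x_1,Dv)=0$. For every $\beta\in(p,\infty)$,
\[
\|Dv\|_{L^\beta(B_{1/4})}\le c(n,p,\Lambda,\beta)\big(1+\|Dv\|_{L^p(B_{1/2})}\big).
\]
\end{theorem}

\begin{lemma}[Gehring's lemma, see {\cite[Chapter 6]{Giusti}}]\label{lem:gehring}
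Let $1\le p_0<p$ and $0\le f\in L^p(B_1)$. Suppose that
$(\fint_Bf^p)^{1/p}\le c_*(\fint_{4B}f^{p_0})^{1/p_0}$ for all balls $B$ with
$4B\subset B_1$. Then $\|f\|_{L^{p_1}(B_{1/2})}\le c\|f\|_{L^p(B_1)}$ for some
$p_1>p$ and $c$ depending only on $n,p,p_0,c_*$.
\end{lemma}

Integrating \eqref{eq:A} along segments gives the familiar inequalities
\begin{align*}
|a(x,\xi)-a(x,\zeta)|&\le c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|,\\
(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2&\le c\,(a(x,\xi)-a(x,\zeta))\cdot(\xi-\zeta).
\end{align*}
If $X,Y$ are vector fields with $L^p(U)$ norms at most $L$, H\"older's inequality
turns these into
\begin{align}
\|a(\cdot,X)-a(\cdot,Y)\|_{L^{p'}(U)}&\le c\|X-Y\|_{L^p(U)}^{\min\{1,p-1\}},
\label{eq:cont}\\
\|X-Y\|_{L^p(U)}^{\max\{2,p\}}&\le c\int_U(a(x,X)-a(x,Y))\cdot(X-Y)\,dx,
\label{eq:mono}
\end{align}
with $c=c(n,p,\Lambda,L)$.

\begin{lemma}\label{lem:repl}
Let $U$ be bounded and open, let $a$ be admissible, and let $\psi\in W^{1,p}(U)$
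satisfy $\|D\psi\|_{L^p(U)}\le L$ and $\divo a(x,D\psi)=\divo E$ in $U$, where
$|E|\in L^{p'}(U)$. Then the solution $v\in\psi+W^{1,p}_0(U)$ of $\divo a(x,Dv)=0$
satisfies
\[
\|Dv\|_{L^p(U)}\le c,\qquad
\|D\psi-Dv\|_{L^p(U)}^{\max\{1,p-1\}}\le c\|E\|_{L^{p'}(U)},\qquad c=c(n,p,\Lambda,L).
\]
\end{lemma}

\begin{proof}
The solution exists by the theory of monotone operators. Testing its equation with
$\psi-v$ gives $\|Dv\|_p^p\le c\|Dv\|_p^{p-1}\|D\psi\|_p$, which is the first bound.
Testing both equations with $\psi-v$ shows that the integral in \eqref{eq:mono}, for
$X=D\psi$ and $Y=Dv$, is at most $\|E\|_{p'}\|D\psi-Dv\|_p$. This gives the second.
\end{proof}

After scaling, we shall have $u,g\in W^{1,p}(Q_1)$ and $\delta\le1/16$, and one of the
following will hold.
\begin{itemize}
\item[(I)] $Q_1\subset\Omega$, $A$ is $(\delta,1)$-vanishing of codimension 1, and
$g=0$.
\item[(B)] $(A,\Omega)$ is $(\delta,1)$-vanishing of codimension 1, and $u-g$ is a
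function in $W^{1,p}_0(\Omega)$ extended by zero.
\end{itemize}
The next lemma restates the geometric assumptions in terms of balls.

\begin{lemma}\label{lem:geom}
Assume \textup{(I)} or \textup{(B)}. The following hold with $c=c(n)$.
\begin{itemize}
\item[(a)] If $z\in\partial\Omega\cap Q_1$ and $r\le1$, then $B_r(z)\cap\Omega$ and
$B_r(z)\setminus\Omega$ both have measure at least $r^n/c$.
\item[(b)] If $B_r(y)$ meets $\Omega$ and $B_{256r}(y)\subset Q_1$, there is a ball
$B\subset B_{256r}(y)$, of radius $\rho$ say, with $B_r(y)\subset\frac14B$ and the
following property. In suitable orthonormal coordinates with origin at its centre,
\[
\text{either}\quad B\subset\Omega\quad\text{or}\quad
B^+\subset\Omega\cap B\subset\{x_1>-4\delta\rho\},
\]
and $|A(x,\xi)-\bar A(x_1,\xi)|\le\kappa(x)|\xi|^{p-1}$ on $B$, where $\bar A$ is
admissible, $0\le\kappa\le2\Lambda$ and $\fint_B\kappa\,dx\le c\delta$.
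\end{itemize}
\end{lemma}

\begin{proof}
(a) Only (B) is relevant. Apply Definition~\ref{def:bdry} with radius $r/4$ at a point
of $\Omega\cap B_{r/4}(z)$. It gives a cylinder of radius $r/4$ inside $B_r(z)$, of
which at least a quarter lies in $\Omega$ and at least a quarter outside.

(b) Pick $y_0\in\Omega\cap B_r(y)$. If (I) holds, or if
$\dist(y_0,\partial\Omega)>8\sqrt2r$, take $B=B_{8r}(y_0)\subset\Omega$, and let $Q$ be
the cylinder of radius $8r$ at $y_0$ from Definition~\ref{def:int} or \ref{def:bdry}.
Otherwise apply Definition~\ref{def:bdry} at $y_0$ with radius $256r$. It gives a
cylinder $Q=Q_{256r}(z)$ with $|z-y_0|<12r$. In its coordinates, take
$B=B_{128r}(z+256\delta re_1)\subset Q$. The centre of $B$ is within $29r$ of $y$,
which gives the stated inclusions. In both cases take $\bar A=\bar A_Q$ and
$\kappa=\kappa(A,Q)$.
\end{proof}

\section{The Nonlocal Term in Divergence Form}

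The following lemma is the only estimate of $\mathcal L$ in the paper. It does not use
the equation. The factor $\mu>0$ will come from scaling. Set
\[
\theta_0=\min\Big\{1,\frac{m-sq}{m-1}\Big\}>0,\qquad
\Theta=\mu\int_{\ern}\frac{|u(y)|^{q-1}}{(1+|y|)^{n+sq}}\,dy.
\]

\begin{lemma}\label{lem:nonlocal}
Let $\frac12\le\rho_1<\rho_2\le1$ and $p\le t<b<\infty$, with
$\theta:=n(\frac1t-\frac1b)<\theta_0$. Suppose that
$u\in W^{1,t}(Q_{\rho_2})\cap L^{q-1}_{sq}(\ern)$ and that
\begin{equation}\label{eq:L}
\mu|u|^{q-m}\le L\quad\text{a.e.\ in }Q_1
\end{equation}
\textup{(}which means $\mu\le L$ if $q=m$\textup{)}. Then there is a vector field
$G_0$ such that $\mu\langle\mathcal Lu,\vp\rangle=\int G_0\cdot D\vp\,dx$ for all
$\vp\in C_c^\infty(Q_{\rho_1})$, and
\[
\|G_0\|_{L^{b/(p-1)}(Q_{\rho_1})}\le c\big(\|u\|_{W^{1,t}(Q_{\rho_2})}^{m-1}+\Theta\big),
\qquad c=c(\data,L,t,b,\rho_2-\rho_1).
\]
\end{lemma}

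\begin{proof}
Let $\ell$ be the exponent conjugate to $b/(p-1)$, let $d=\rho_2-\rho_1$ and
$S=\|u\|_{W^{1,t}(Q_{\rho_2})}$. By the Hahn--Banach theorem, applied to the subspace
of $L^\ell(Q_{\rho_1};\ern)$ formed by the gradients $D\vp$, it suffices to prove
\begin{equation}\label{eq:dual}
\mu|\langle\mathcal Lu,\vp\rangle|\le c(S^{m-1}+\Theta)\|D\vp\|_{L^\ell}
\qquad\text{for all }\vp\in C_c^\infty(Q_{\rho_1}).
\end{equation}
We split the double integral at $|x-y|=d$. Since $\frac{m-1}b+\frac1\ell\le1$,
H\"older's inequality applies on $Q_1$ with the exponents $b/(m-1)$ and $\ell$.

Write $\tau_hv(x)=v(x+h)-v(x)$. Extend $u|_{Q_{\rho_2}}$ to $\bar u\in W^{1,t}(\ern)$
with norm at most $cS$. By the Gagliardo--Nirenberg inequality,
\[
\|\tau_h\bar u\|_{L^b}\le c\|\tau_h\bar u\|_{L^t}^{1-\theta}
\|D\tau_h\bar u\|_{L^t}^{\theta}\le c|h|^{1-\theta}S,
\qquad\text{while}\qquad \|\tau_h\vp\|_{L^\ell}\le|h|\|D\vp\|_{L^\ell}.
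\]
If $|h|<d$ and $\tau_h\vp(x)\ne0$, then $x$ and $x+h$ lie in $Q_{\rho_2}$, so
\eqref{eq:L} gives $\mu|\tau_hu(x)|^{q-1}\le c|\tau_h\bar u(x)|^{m-1}$. Hence the part
with $|x-y|<d$ is at most
\[
c\int_{B_d}\int_{Q_1}|\tau_h\bar u|^{m-1}|\tau_h\vp|\,dx\,\frac{dh}{|h|^{n+sq}}
\le cS^{m-1}\|D\vp\|_{L^\ell}\int_{B_1}\frac{|h|^{m-(m-1)\theta}}{|h|^{n+sq}}\,dh.
\]
The last integral is finite because $(m-1)\theta<m-sq$.

If $x\in Q_{\rho_1}$ and $|x-y|\ge d$, then $1+|y|\le c|x-y|$. By \eqref{eq:K} and
\eqref{eq:L}, the remaining part is therefore at most
\[
c\int_{Q_{\rho_1}}|\vp|\big(|u|^{m-1}+\Theta\big)\,dx
\le c\big(\|u\|_{L^b(Q_{\rho_2})}^{m-1}+\Theta\big)\|\vp\|_{L^\ell}
\le c(S^{m-1}+\Theta)\|D\vp\|_{L^\ell},
\]
by the inequalities of Sobolev (as $\theta<1$) and Poincar\'e. This proves
\eqref{eq:dual}.
\end{proof}

\section{Gradient Estimate for the Local Problem}

In this section we fix $\gamma>p$ and $\frac12\le\rho_1<\rho_2\le1$. We assume (I) or
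(B), and that
\begin{equation}\label{eq:local}
\divo A(x,Du)=\divo G\quad\text{in }\Omega\cap Q_{\rho_2},\qquad
|G|\in L^{p'}(Q_{\rho_2}).
\end{equation}
We write
\[
w=u-g,\qquad H=|Dg|+|G|^{\frac1{p-1}}.
\]

\begin{proposition}\label{prop:local}
There is $\delta=\delta(n,p,\Lambda,\gamma)>0$ such that, for every $b\in(p,\gamma]$,
\[
\|Du\|_{L^b(Q_{\rho_1})}\le c\big(\|Du\|_{L^p(Q_{\rho_2})}+\|H\|_{L^b(Q_{\rho_2})}\big),
\qquad c=c(n,p,\Lambda,\gamma,b,\rho_2-\rho_1).
\]
\end{proposition}

\subsection{The Comparison Estimate}

\begin{lemma}\label{lem:comp}
For each $\ep>0$ there is $\delta=\delta(n,p,\Lambda,\ep)>0$ with the following
property. If $\lambda>0$, $B_{256r}(y)\subset Q_{\rho_2}$ and
\[
\fint_{B_{256r}(y)}\big(|Dw|^p+\delta^{-p}H^p\big)\,dx\le\lambda^p,
\]
then there is a vector field $V$ such that
\[
\fint_{B_r(y)}|Dw-V|^p\,dx\le\ep\lambda^p,\qquad
\fint_{B_r(y)}|V|^{2\gamma}\,dx\le c(n,p,\Lambda,\gamma)\lambda^{2\gamma}.
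\]
\end{lemma}

\begin{proof}
If $B_r(y)$ does not meet $\Omega$, take $V=0$. Otherwise let $B$, $\bar A$ and
$\kappa$ be given by Lemma~\ref{lem:geom}(b). The radius of $B$ is comparable to $r$.
After a rigid motion, a dilation and division by $\lambda$, we may assume that
$B=B_1$ and $\lambda=1$, so that
\[
\|Dw\|_{L^p(B_1)}\le c,\qquad\|H\|_{L^p(B_1)}\le c\delta.
\]
It suffices to find $V$ with $\|Dw-V\|_{L^p(B_{1/4})}\le c\delta^\alpha$ and
$\|V\|_{L^{2\gamma}(B_{1/4})}\le c(n,p,\Lambda,\gamma)$. In Steps 1 and 2, the
positive constants $c$ and $\alpha$ depend only on $n,p,\Lambda$ and may change from
line to line. We speak of the \emph{boundary case} if $B_1\not\subset\Omega$.

\textbf{Step 1}: \textit{Removing the data}. In $\Omega\cap B_1$ we have
$\divo A(x,Dw)=\divo E$, where $E=G+A(x,Dw)-A(x,Du)$. By \eqref{eq:cont},
$\|E\|_{L^{p'}(B_1)}\le c\delta^\alpha$. Let $h\in w+W^{1,p}_0(\Omega\cap B_1)$ solve
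$\divo A(x,Dh)=0$, and put $h=w=0$ on $B_1\setminus\Omega$. Then $h\in W^{1,p}(B_1)$,
and Lemma~\ref{lem:repl} gives
\begin{equation}\label{eq:wh}
\|Dh\|_{L^p(B_1)}\le c,\qquad\|Dw-Dh\|_{L^p(B_1)}\le c\delta^\alpha.
\end{equation}

We recall why $Dh$ has higher integrability. Let $\tilde B$ be a ball of radius
$\tilde r$ with $4\tilde B\subset B_1$, and let $\eta$ be a cut-off between $\tilde B$
and $2\tilde B$. Put $k=\fint_{2\tilde B}h$ if $2\tilde B\subset\Omega$, and $k=0$
otherwise. In the latter case $h$ vanishes on a fixed proportion of $4\tilde B$, by
Lemma~\ref{lem:geom}(a). Testing with $\eta^p(h-k)\in W^{1,p}_0(\Omega\cap B_1)$ and
using the Sobolev--Poincar\'e inequality, we get
\[
\fint_{\tilde B}|Dh|^p\,dx\le\frac c{\tilde r^p}\fint_{2\tilde B}|h-k|^p\,dx
\le c\Big(\fint_{4\tilde B}|Dh|^{p_0}\,dx\Big)^{\frac p{p_0}},\qquad
p_0=\max\Big\{1,\frac{np}{n+p}\Big\}<p.
\]
By Lemma~\ref{lem:gehring}, $\|Dh\|_{L^{p_1}(B_{1/2})}\le c$ for some
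$p_1=p_1(n,p,\Lambda)>p$. Since $\kappa\le2\Lambda$ and $\int_{B_1}\kappa\le c\delta$,
H\"older's inequality gives
\begin{equation}\label{eq:osc}
\int_{B_{1/2}}|A(x,Dh)-\bar A(x_1,Dh)|^{p'}dx
\le\int_{B_{1/2}}\kappa^{p'}|Dh|^p\,dx\le c\delta^\alpha.
\end{equation}
In the boundary case $Dh=0$ a.e.\ on $\{x_1<-4\delta\}$, so H\"older's inequality also
gives
\begin{equation}\label{eq:strip}
\|Dh\|_{L^p(B^-_{1/2})}\le c\delta^\alpha.
\end{equation}

\textbf{Step 2}: \textit{Freezing the coefficients and the boundary}. Let
$Px=(-x_1,x')$, and set
\[
(U,\psi)=
\begin{cases}
(B_{1/2},\,h)&\text{if }B_1\subset\Omega,\\
(B^+_{1/2},\,h-h\circ P)&\text{in the boundary case.}
\end{cases}
\]
Then $U\subset\Omega$, and $\|D\psi-Dh\|_{L^p(U)}\le c\delta^\alpha$ by
\eqref{eq:strip}. The equation for $h$ gives
\[
\divo\bar A(x_1,D\psi)=\divo\big[\bar A(x_1,D\psi)-A(x,Dh)\big]\quad\text{in }U.
\]
By \eqref{eq:cont} and \eqref{eq:osc}, the bracket has $L^{p'}(U)$ norm at most
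$c\delta^\alpha$. Let $v\in\psi+W^{1,p}_0(U)$ solve $\divo\bar A(x_1,Dv)=0$.
Lemma~\ref{lem:repl} gives $\|Dv\|_{L^p(U)}\le c$ and
$\|D\psi-Dv\|_{L^p(U)}\le c\delta^\alpha$. Put $V=Dv$ in $U$ and $V=0$ elsewhere.
Together with \eqref{eq:wh} and \eqref{eq:strip}, this yields
$\|Dw-V\|_{L^p(B_{1/2})}\le c\delta^\alpha$.

\textbf{Step 3}: \textit{Integrability of $V$}. If $B_1\subset\Omega$, apply
Theorem~\ref{thm:kim} with $\beta=2\gamma$. In the boundary case we first reflect, as
in \cite{Martio,BKL}. Since $\psi$ is odd in $x_1$, the odd extension $\hat v$ of $v$
lies in $W^{1,p}(B_{1/2})$. Define the admissible field
\[
a(x_1,\xi)=\bar A(x_1,\xi)\quad(x_1>0),\qquad
a(x_1,\xi)=-P\bar A(-x_1,-P\xi)\quad(x_1<0).
\]
For $\vp\in C_c^\infty(B_{1/2})$ we have $\vp-\vp\circ P\in W^{1,p}_0(U)$, and so
\[
\int_{B_{1/2}}a(x_1,D\hat v)\cdot D\vp\,dx
=\int_U\bar A(x_1,Dv)\cdot D(\vp-\vp\circ P)\,dx=0.
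\]
Theorem~\ref{thm:kim} now applies to $\hat v$, and $|V|\le|D\hat v|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
Assume $H\in L^b(Q_{\rho_2})$. Extend $f=|Dw|$ and $H$ by zero outside $Q_{\rho_2}$,
and put $\Phi=(f^p+\delta^{-p}H^p)^{1/p}$. By the Hardy--Littlewood theorem, the
sublinear operator
\[
M_p\phi(x)=\sup_{r>0}\Big(\fint_{B_r(x)}|\phi|^p\,dy\Big)^{\frac1p}
\]
is of weak type $(p,p)$ and bounded on $L^t$ for $t>p$. Let $N\ge6^n$ be a number to
be chosen, and take $\delta$ from Lemma~\ref{lem:comp} with $\ep=N^{-2\gamma}$.

\textbf{Step 1}: \textit{Vitali covering}. Set $r_0=(\rho_2-\rho_1)/(6\cdot256)$ and
$\lambda_0=|B_{r_0}|^{-1/p}\|\Phi\|_{L^p}$, and let $\lambda>\lambda_0$. Each
$x\in Q_{\rho_1}$ with $M_p\Phi(x)>\lambda$ has a radius $r_x<r_0$ such that
\begin{equation}\label{eq:exit}
\fint_{B_{r_x}(x)}\Phi^p\,dy=\lambda^p,\qquad
\fint_{B_r(x)}\Phi^p\,dy\le\lambda^p\quad\text{for all }r\ge r_x.
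\end{equation}
Vitali's lemma gives disjoint balls $B^j=B_{r_j}(x_j)$ of this form such that the
$5B^j$ cover $Q_{\rho_1}\cap\{M_p\Phi>\lambda\}$. On $B^j$ we have
$M_p\Phi>2^{-n}\lambda$. Also $|B^j|\le c(n)|B^j\cap Q_{\rho_1}|$, because
$x_j\in Q_{\rho_1}$ and $r_j\le\rho_1$. Hence
\begin{equation}\label{eq:sum}
\sum_j|B^j|\le c(n)\,|Q_{\rho_1}\cap\{M_p\Phi>2^{-n}\lambda\}|.
\end{equation}

\textbf{Step 2}: \textit{The level sets}. If $x\in5B^j$ and $r\ge r_j$, then
$B_r(x)\subset B_{6r}(x_j)$, so $\fint_{B_r(x)}f^p\le6^n\lambda^p$ by \eqref{eq:exit}.
If $r<r_j$, then $B_r(x)\subset6B^j$. Therefore
\[
5B^j\cap\{M_pf>N\lambda\}\subset\{M_p(f\chi_{6B^j})>N\lambda\}.
\]
By \eqref{eq:exit} and the choice of $r_0$, Lemma~\ref{lem:comp} applies with
$B_r(y)=6B^j$. Since $f\le|Dw-V|+|V|$ on $6B^j$, the weak type bounds for $M_p$ show
that the last set has measure at most
\[
\frac c{(N\lambda)^p}\int_{6B^j}|Dw-V|^p\,dx
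+\frac c{(N\lambda)^{2\gamma}}\int_{6B^j}|V|^{2\gamma}\,dx\le cN^{-2\gamma}|B^j|.
\]
We sum over $j$ and use \eqref{eq:sum}. With $c_0=c_0(n,p,\Lambda,\gamma)$, this gives
\begin{equation}\label{eq:good}
|Q_{\rho_1}\cap\{M_pf>N\lambda\}|
\le c_0N^{-2\gamma}|Q_{\rho_1}\cap\{M_p\Phi>2^{-n}\lambda\}|
\qquad\text{for all }\lambda>\lambda_0.
\end{equation}

\textbf{Step 3}: \textit{Conclusion}. For $k>0$ let
$I_k=\int_{Q_{\rho_1}}\min\{M_pf,k\}^b\,dx<\infty$. Multiply \eqref{eq:good} by
$bN^b\lambda^{b-1}$ and integrate over $\lambda_0<\lambda<k/N$. Since
$M_p\Phi\le M_pf+\delta^{-1}M_pH$ and $b\le\gamma$, we obtain
\[
I_k\le(N\lambda_0)^b|Q_{\rho_1}|
+c_02^{(n+1)\gamma}N^{-\gamma}\big(I_k+\delta^{-b}\|M_pH\|_{L^b}^b\big).
\]
Choose $N=N(n,p,\Lambda,\gamma)$ with $c_02^{(n+1)\gamma}N^{-\gamma}\le\frac12$. This
fixes $\delta$, independently of $b$, $\rho_1$ and $\rho_2$. Absorbing $I_k$ and
letting $k\to\infty$ gives
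$\|M_pf\|_{L^b(Q_{\rho_1})}\le c(\lambda_0+\|H\|_{L^b})$. Finally,
$|Du|\le M_pf+H$ a.e.\ in $Q_{\rho_1}$, and
$\lambda_0\le c(\|Du\|_{L^p(Q_{\rho_2})}+\|H\|_{L^b})$. \qed

\section{Interior and Global Gradient Estimates}

\begin{proof}[Proof of Theorems \ref{thm:int} and \ref{thm:bdry}]
Let $\delta\le1/16$ be given by Proposition~\ref{prop:local}. It suffices to prove the
two estimates, since the integrability statements follow by covering. Write
$T=T(x_0,R)$. Let $\mathcal M=\mathcal M(u;\widetilde\Omega)$ for
Theorem~\ref{thm:int}, and
$\mathcal M=\max\{\mathcal M(u;\Omega),\mathcal M(g;\Omega')\}$ for
Theorem~\ref{thm:bdry}. Constants now depend on $\data$, $\mathcal M$ and $\gamma$.
Extend $F$ by zero outside $\Omega$.

\textbf{Step 1}: \textit{Scaling}. Replace $u$, $A$, $F$, $K$ and $\Omega$ by
\[
\frac{u(x_0+Rx)-(u)_R}R,\quad A(x_0+Rx,\xi),\quad F(x_0+Rx),\quad
R^{n+sq}K(x_0+Rx,x_0+Ry),\quad\frac{\Omega-x_0}R.
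\]
For Theorem~\ref{thm:bdry} replace $g$ by $(g(x_0+Rx)-(u)_R)/R$, and for
Theorem~\ref{thm:int} put $g=0$. Then \eqref{eq:A} and \eqref{eq:K} are preserved, (B)
or (I) holds, $u$ has mean zero on $Q_1$, and
\[
-\divo A(x,Du)+\mu\mathcal Lu=-\divo(|F|^{p-2}F)\quad\text{in }\Omega,\qquad
\mu=R^{q-sq}\le1.
\]
If $q>p$, then $|u|\le2\mathcal M/R$ in $Q_1$. Since $R^{m-sq}\le1$, condition
\eqref{eq:L} holds in all cases with $L=(2\mathcal M)^{q-m}$. Moreover
$\mu\int_{\ern\setminus Q_1}|u|^{q-1}|y|^{-n-sq}\,dy=T$. Put
\[
\mathcal D=1+\|Du\|_{L^p(Q_1)}+\|F\|_{L^\gamma(Q_1)}+\|Dg\|_{L^\gamma(Q_1)}
+T^{\frac1{p-1}}.
\]
By Poincar\'e's inequality, \eqref{eq:L} and $m\le p$,
\begin{equation}\label{eq:start}
\|u\|_{W^{1,p}(Q_1)}\le c\mathcal D,\qquad
\Theta\le c\|u\|_{L^p(Q_1)}^{m-1}+T\le c\mathcal D^{p-1}.
\end{equation}

\textbf{Step 2}: \textit{Iteration}. Fix an integer $J$ with
$\frac nJ(\frac1p-\frac1\gamma)<\theta_0$. For $0\le j\le J$ define $t_j$ and
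$\sigma_j$ by
\[
\frac1{t_j}=\frac1p-\frac jJ\Big(\frac1p-\frac1\gamma\Big),\qquad
\sigma_j=1-\frac j{2J}.
\]
We claim that $\|u\|_{W^{1,t_j}(Q_{\sigma_j})}\le c\mathcal D$. For $j=0$ this is
\eqref{eq:start}. Assume it for some $j<J$, and let $b=t_{j+1}$ and
$\sigma=(\sigma_j+\sigma_{j+1})/2$. Lemma~\ref{lem:nonlocal}, applied with $t=t_j$ on
$Q_\sigma\subset Q_{\sigma_j}$, gives $G_0$ with
$\|G_0\|_{L^{b/(p-1)}(Q_\sigma)}\le c\mathcal D^{p-1}$. Thus $u$ solves the local
equation \eqref{eq:local} in $\Omega\cap Q_\sigma$, with
\[
G=|F|^{p-2}F-G_0,\qquad\|H\|_{L^b(Q_\sigma)}\le c\mathcal D.
\]
Proposition~\ref{prop:local} gives $\|Du\|_{L^b(Q_{\sigma_{j+1}})}\le c\mathcal D$, and
Sobolev's inequality gives $\|u\|_{L^b(Q_{\sigma_j})}\le c\mathcal D$. This proves the
claim for $j+1$. For $j=J$ we obtain
\begin{equation}\label{eq:end}
\|Du\|_{L^\gamma(Q_{1/2})}\le c\mathcal D.
\end{equation}

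\textbf{Step 3}: \textit{Conclusion}. In case (I), scaling \eqref{eq:end} back gives
Theorem~\ref{thm:int}. In case (B), we have $Du=Dg$ a.e.\ in $Q_1\setminus\Omega$, so
\[
\|Du\|_{L^p(Q_1)}\le\|Du\|_{L^p(\Omega\cap Q_1)}+c\|Dg\|_{L^\gamma(Q_1)}.
\]
Since $0\in\overline\Omega$, the ball $B_{1/4}$ either lies in $\Omega$ or contains a
point of $\partial\Omega$. By Lemma~\ref{lem:geom}(a), in both cases
$|\Omega\cap Q_{1/2}|\ge1/c(n)$. The integrals over $\Omega\cap Q_{1/2}$ and
$\Omega\cap Q_1$ are therefore comparable to the corresponding averages, and scaling
\eqref{eq:end} back gives Theorem~\ref{thm:bdry}.
\end{proof}

\end{document}
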